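\documentclass[11pt,a4paper,british]{amsart}
\usepackage{babel}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Tatuzawa's theorem for isogeny points]{An analogue of Tatuzawa's theorem for isogeny points on curves in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset Y(1)^2$ be a curve over $\alg$ which is not weakly special. We prove that, for every $D$, the points of $V$ of degree at most $D$ with isogenous coordinates have height and isogeny degree effectively bounded by a fixed power of $D$, apart from a number of Galois orbits which is bounded effectively and independently of $D$. Nothing is assumed about the degrees of the coordinates or the behaviour of $V$ at infinity. We deduce that, on a curve in $Y(1)^n$ which lies in no proper weakly special subvariety, the unlikely points of degree at most $D$ fall into $o(\log\log D)$ Galois orbits. The Zilber--Pink conjecture, which we do not prove, predicts a bounded number.
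\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $Y(1)\cong\C$ for the $j$-line and $\Phi_N$ for the $N$th modular polynomial. We call $x=(x_1,x_2)\in Y(1)^2$ an \textbf{isogeny point} if $\Phi_N(x_1,x_2)=0$ for some $N$. The least such $N$ is its \textbf{level} $N(x)$. Special subvarieties of $Y(1)^n$ are the components of loci defined by equations $\Phi_N(x_a,x_b)=0$ and by setting coordinates equal to singular moduli. A point of a curve $V\subset Y(1)^n$ is \textbf{unlikely} if it lies on a special subvariety of codimension at least $2$.

Suppose that $V$ lies in no proper special subvariety. The Zilber--Pink conjecture asserts that $V$ has finitely many unlikely points. This contains the Andr\'e--Oort conjecture for curves, and it is open for $n\geq4$.

Pila's proof \cite{Pila11} of Andr\'e--Oort for $Y(1)^n$ uses Siegel's lower bound for class numbers. Tatuzawa \cite{Tatuzawa51} made that bound effective for all imaginary quadratic fields but one, and the effective results of Binyamini \cite{Binyamini20} and Fowler \cite{Fowler24} are organised around this exceptional field. The exception has now been removed by the exclusion of Landau--Siegel zeros \cite{OAIa}.

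For Zilber--Pink, Habegger and Pila \cite{HP12} showed that the role of Siegel's bound is taken by an inequality
\begin{equation}\label{eq:LGO}
[\Q(x):\Q]\geq c^{-1}N(x)^{\theta}
\end{equation}
for the isogeny points $x$ on a fixed plane curve. Here no $L$-function is available. For a general curve, \eqref{eq:LGO} is not known even with an ineffective constant.

\subsection{Main results}

Our main theorem plays the part of Tatuzawa's theorem in this setting, and it applies to every curve. We write $h$ for the absolute logarithmic Weil height. Galois orbits are taken over $\Q$.

\begin{thm}\label{thm:main}
There is an absolute effective constant $\kappa$ with the following property.

Let $V\subset Y(1)^2$ be an irreducible curve over $\alg$ which is not a horizontal line, a vertical line or a modular curve. Then there is an effective constant $c(V)$ such that, for every $D\geq1$, the isogeny points $x\in V$ with $[\Q(x):\Q]\leq D$ satisfy
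\[
h(x)\leq c(V)D^\kappa\quad\text{and}\quad N(x)\leq c(V)D^\kappa,
\]
except for those lying in at most $c(V)$ Galois orbits.
\end{thm}

The exceptional orbits may depend on $D$, but the bound for their number does not. It follows that \eqref{eq:LGO} holds effectively outside a very sparse set.

\begin{thm}\label{thm:LGO}
Let $V$ be as in Theorem~\ref{thm:main} and let $\theta=1/(2\kappa)$. There is an effective constant $c=c(V)$ such that, for every $D\geq16$, the isogeny points $x\in V$ of degree at most $D$ for which \eqref{eq:LGO} fails lie in at most $c\log\log D$ Galois orbits.
\end{thm}

For the Zilber--Pink conjecture we obtain the following.

\begin{thm}\label{thm:ZP}
Let $V\subset Y(1)^n$ be an irreducible curve over $\alg$ which lies in no proper special subvariety and has no constant coordinate. There is an effective constant $c(V)$ with the following property.

For every $\epsilon>0$ and all sufficiently large $D$, the unlikely points $x\in V$ with
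\[
D^\epsilon<[\Q(x):\Q]\leq D
\]
lie in at most $c(V)$ Galois orbits. Consequently, the unlikely points of $V$ of degree at most $D$ lie in $o(\log\log D)$ Galois orbits.
\end{thm}

We do not prove that there are finitely many unlikely points. Theorem~\ref{thm:ZP} says that in any counterexample the degrees of the successive Galois orbits would have to grow faster than doubly exponentially. The obstacle to going further is described in Section~\ref{subsec:except}.

\subsection{Related results}

Habegger \cite{Habegger10} bounded the height of isogeny points in terms of their level when the two coordinates have different degrees on $V$. This gives \eqref{eq:LGO} for such curves, and led to the proof of Zilber--Pink for asymmetric curves in \cite{HP12}. Fowler \cite{Fowler26} explains what a bound of this kind for all curves would give for Andr\'e--Oort.

Further cases have been obtained by the $G$-function method of Bombieri \cite{Bombieri81} and Andr\'e \cite{Andre89}. Daw and Orr \cite{DO25} treated curves passing through $(\infty,\ldots,\infty)$, and other boundary conditions are considered in \cite{Papas24,DOP25}. Building on work of OpenAI on $\mathcal{A}_2$ (see \cite{OAIb}), Papas \cite{Papas26} has recently proved the conjecture for all curves in $Y(1)^3$. His argument needs two isogenies with a common source. It does not apply to a single isogeny, or to the remaining case
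\[
\Phi_M(x_1,x_2)=\Phi_N(x_3,x_4)=0 .
\]
Our results cover both of these situations.

For fixed $D$, the finiteness of the set of isogeny points of degree at most $D$ on $V$ follows from the work of Cadoret and Tamagawa \cite{CT13}. Their proof rests on Faltings' theorem and gives no bound for the heights. Fu \cite{Fu23} counted isogenous specialisations of bounded height over a fixed number field.

The $G$-function arguments above find a relation satisfied by a single point, or by a point and one of its conjugates. At a general cusp of $V$, a single isogeny point gives no relation. It gives an expression for a period of the limiting elliptic curve as a value of $G$-functions. Our starting observation is that these periods lie in a lattice of rank at most $2$, so that any \emph{three} isogeny points satisfy a relation together. Comparing several hypothetical exceptions in this way is the idea behind the theorems of Landau and Tatuzawa.

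To exploit the relation, we combine Wronskians in the style of Siegel and Shidlovsky with Roth's lemma. The division into points of very different and of comparable heights is familiar from the counting of exceptions to Roth's theorem. The use of the entries of an isogeny as variables, and the appearance of Hecke correspondences as the only obstruction, are also found in \cite{Papas26}. Section~\ref{sec:comp} is close in spirit to that work.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:deduce} we derive Theorems~\ref{thm:LGO} and~\ref{thm:ZP} from Theorem~\ref{thm:main}. The three-point relation is found in Section~\ref{sec:cusp}, and Section~\ref{sec:aux} sets up the auxiliary function. Sections~\ref{sec:sep} and~\ref{sec:comp} treat points of very different and of comparable heights respectively. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pf}.

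\section{Preliminaries}\label{sec:prelim}

The letter $c$ denotes an effective constant, at least $1$, whose value may change from one occurrence to the next. It is absolute in this section and depends only on $V$ afterwards.

\subsection{Heights}

For a tuple, matrix or polynomial $a$ with algebraic entries, $h(a)$ is the height of the projective point $(1:a)$. For a power series $\Psi$, let $h_T(\Psi)$ be the height of the tuple of its coefficients of order at most $T$. Absolute values extend the usual or the $p$-adic one on $\Q$. Liouville's inequality states that
\[
\bigl|\log|\xi|\bigr|\leq[\Q(\xi):\Q]\,h(\xi)\qquad(\xi\in\alg\setminus\{0\}).
\]

\begin{lem}[Siegel's lemma {\cite[Theorem~2.9.19]{BG06}}]\label{lem:siegel}
Consider $k$ homogeneous linear equations in $N$ unknowns, each of height at most $S$, with coefficients in a number field of degree $d$. If $N\geq2dk$, then there is a non-zero solution in $\Z^N$ of height at most $S+\log N$.
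\end{lem}

\begin{lem}[Roth's lemma {\cite[Lemma~6.3.7]{BG06}}]\label{lem:roth}
Let $\Delta\in\alg[u_1,\ldots,u_r]$ be non-zero, with partial degrees at most $d_1,\ldots,d_r\geq1$. Let $\xi\in\alg^r$ and $0<\sigma\leq1/2$. Suppose that $d_{i+1}\leq\sigma d_i$ for $i<r$ and that
\[
\min_i d_ih(\xi_i)\geq\sigma^{-1}\bigl(h(\Delta)+4rd_1\bigr).
\]
Then $\Delta$ has a non-zero Taylor coefficient at $\xi$ whose multi-index $k$ satisfies $\sum k_i/d_i\leq2r\sigma^{1/2^{r-1}}$.
\end{lem}

We use the height $h(W)$ of a variety defined in \cite{KPS01}.

\begin{lem}[{\cite[\S2.2]{KPS01}}]\label{lem:bezout}
Let $W\subset\A^k$, with $k\leq6$, be a variety defined and irreducible over $\Q$.
\begin{enumerate}
\item If $\Delta\in\Q[y_1,\ldots,y_k]$ does not vanish on $W$, then each $\Q$-component $W'$ of $W\cap\{\Delta=0\}$ satisfies $\deg W'\leq\deg W\deg\Delta$ and
\[
h(W')\leq c\bigl(h(W)\deg\Delta+(h(\Delta)+\deg\Delta)\deg W\bigr).
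\]
\item Let $\pi$ be a surjective linear map with integer coefficients. If the closure of $\pi(W)$ is a hypersurface, then its primitive integral equation has degree at most $\deg W$ and height at most $c(h(W)+(1+h(\pi))\deg W)$.
\end{enumerate}
\end{lem}

\subsection{The Legendre family}

Let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$ and let $j_\lambda$ be its $j$-invariant. Put $\omega=dx/2y$ and $\eta=x\omega$. The column of periods of $\omega$ and $\eta$ over a cycle is a solution of
\begin{equation}\label{eq:GM}
\frac{dp}{d\lambda}=\Gamma(\lambda)p,\qquad
\Gamma(\lambda)=\frac{1}{2\lambda(1-\lambda)}
\begin{pmatrix}\lambda&-1\\ \lambda&-\lambda\end{pmatrix}.
\end{equation}
Let $R_0=\left(\begin{smallmatrix}0&-1/2\\0&0\end{smallmatrix}\right)$ be the residue of $\Gamma$ at $0$, and put $R_\beta=0$ for $\beta\neq0,1$. For $\beta\in\alg\setminus\{1\}$, there is a unique
\[
Y_\beta\in\SL\bigl(\Q(\beta)[[\lambda-\beta]]\bigr)
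\]
such that $Y_\beta(\beta)=I$ and $Y_\beta(\lambda)\lambda^{R_\beta}$ solves \eqref{eq:GM}.

The system \eqref{eq:GM} is hypergeometric. The entries of $Y_0$ are $G$-functions, and the system satisfies Galochkin's condition \cite[Chapters~V and~VI]{Andre89}. Together these facts say that
\begin{equation}\label{eq:G}
h_T(Y_\beta)\leq cT\bigl(1+h(\beta)\bigr)\qquad(T\geq1,\ \beta\in\alg\setminus\{1\}).
\end{equation}
In particular, $Y_\beta$ converges near $\beta$ at every place.

Let $\lambda_1,\ldots,\lambda_k$ be non-constant functions on an irreducible complex variety $W$. Call $\lambda_a$ and $\lambda_b$ \textbf{related} if $\Phi_N(j_{\lambda_a},j_{\lambda_b})$ vanishes on $W$ for some $N$. The next lemma is a standard consequence of Goursat's lemma and \cite[Corollaire~4.4.13]{Deligne71}.

\begin{lem}\label{lem:mono}
Over a smooth dense open subset of $W$, consider the monodromy group of $E_{\lambda_1}\times\cdots\times E_{\lambda_k}$. The identity component of its Zariski closure in $\SL^k$ is a product of copies of $\SL$, one for each class of related functions. Each copy projects isomorphically onto each factor in its class, and trivially to the other factors.
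\end{lem}

\subsection{Isogenies}

\begin{lem}\label{lem:isog}
Let $x=(x_1,x_2)$ be an isogeny point of degree at most $D$.
\begin{enumerate}
\item We have $N(x)\leq cD^3(1+h(x))^3$.
\item We have $|h(x_1)-h(x_2)|\leq10+12\log N(x)$.
\end{enumerate}
\end{lem}

Part (1) follows from \cite[Th\'eor\`eme~1.4]{GR14}, as an isogeny of least degree is cyclic. Part (2) follows from \cite[Theorem~1.1]{Pazuki19}.

The \textbf{matrix} of an isogeny $\phi\colon E_u\to E_w$ of degree $N$ is the matrix $A$ such that $\phi^*\binom{\omega}{\eta}=A\binom{\omega}{\eta}$ in de Rham cohomology. It has determinant $N$, and it is defined over an extension of $\Q(u,w)$ of degree at most $12$. For the following estimate, compare \cite[\S4.3]{Papas26}.

\begin{lem}\label{lem:hA}
If $u,w\in\alg$, then $h(A)\leq c(1+h(u,w)+\log N)$.
\end{lem}

\begin{proof}
Let $\wp_u=x-(1+u)/3$ be the Weierstrass function of $(E_u,\omega)$, with invariants $g_2(u),g_3(u)\in\Q[u]$. Write $\phi^*\omega=a\omega$. Let $Q$ run over the non-zero points of $\ker\phi$, and put $S=\sum_Q\wp_u(Q)$. Then
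\[
a^2\wp_w(az)=\wp_u(z)+\sum_Q\wp_u(z+Q)-S .
\]
Hence $\phi^*(\wp_w\omega)$ is cohomologous to $a^{-1}(N\wp_u-S)\omega$. Comparing the coefficients of $z^2$ and $z^4$ shows that $a^4g_2(w)-g_2(u)$ and $a^6g_3(w)-g_3(u)$ are sums over $Q$ of fixed polynomials in $u$ and $\wp_u(Q)$. The numbers $g_2(w)$ and $g_3(w)$ are not both zero. So it suffices to bound $x(Q)$ at each place, uniformly in $Q$.

At a finite place, the $N$th division polynomial gives
\[
|x(Q)|\leq|N|^{-2}\max\{1,|u|\}.
\]
At an infinite place, let $\varpi$ be a shortest non-zero period. The $q$-expansions give $|\wp_u(Q)|\leq cN^2|\varpi|^{-2}$ and
\[
|\varpi|^{-2}\leq c\max\{|g_2(u)|^{1/2},|g_3(u)|^{1/3}\}\leq c\max\{1,|u|\}.
\]
Summing over all places proves the lemma.
\end{proof}

\section{Deducing Theorems~\ref{thm:LGO} and~\ref{thm:ZP}}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:LGO}]
Let $D_k=2^{2^k}$ for $k\geq0$. Given an isogeny point $x$ of degree $d\leq D$, take the least $k$ with $d\leq D_k$. Then $D_k\leq2d^2$. So $N(x)\leq cd^{2\kappa}$, unless $x$ lies in one of the exceptional orbits of Theorem~\ref{thm:main} for $D_k$. At most $c\log\log D$ values of $k$ occur.
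\end{proof}

For Theorem~\ref{thm:ZP} we need the counting argument of \cite[\S5]{HP12} in the following form.

\begin{lem}\label{lem:count}
Let $V$ be as in Theorem~\ref{thm:ZP}, let $\{a,b\}\neq\{a',b'\}$ be two pairs of indices, and let $\epsilon>0$. The number of $x\in V$ such that $(x_a,x_b)$ and $(x_{a'},x_{b'})$ are both isogeny points of level at most $T$ is $O_{V,\epsilon}(T^\epsilon)$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the standard fundamental domain. The set
\[
Z=\{(\gamma,\gamma',z)\in\mathrm{GL}_2^+(\R)^2\times\mathcal F^n: j(z)\in V,\ \gamma z_a=z_b,\ \gamma'z_{a'}=z_{b'}\}
\]
is definable in $\R_{\mathrm{an},\exp}$. By \cite[Lemma~5.2]{HP12}, each $x$ being counted comes from a point of $Z$ at which $\gamma$ and $\gamma'$ are rational, with multiplicative height bounded by a fixed power of $T$.

Suppose that the lemma fails. Then \cite[Corollary~7.2]{HP16} gives a real analytic arc in $Z$ along which $(\gamma,\gamma')$ is semialgebraic and $z$ is not constant. Along this arc, $\C(z_1,\ldots,z_n)$ has transcendence degree at most $(n-2)+1$. So a branch of $j^{-1}(V)$ lies in a proper subvariety of $(\mathbb{P}^1)^n$. But the Zariski closure of such a branch is stable under monodromy, which is Zariski dense in $\mathrm{PGL}_2^n$ by Lemma~\ref{lem:mono}. This is a contradiction.
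\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ZP}]
By \cite[Theorem~2]{HP12}, only finitely many unlikely points have a singular modulus as a coordinate. Every other unlikely point has isogenous coordinates in two distinct pairs of positions.

Apply Theorem~\ref{thm:main} to the projections of $V$ to the coordinate planes. These maps have finite fibres. So, outside $c$ Galois orbits, each such point $x$ of degree at most $D$ has both levels at most $cD^\kappa$. The conjugates of $x$ over a field of definition of $V$ lie on $V$ and have the same levels. By Lemma~\ref{lem:count}, we therefore have $[\Q(x):\Q]\leq D^\epsilon$ once $D$ is large. This is the first assertion.

Let $\mathcal N(D)$ be the number of orbits of unlikely points of degree at most $D$. It is finite, by Theorem~\ref{thm:main} and Northcott's theorem. We have shown that $\mathcal N(D)\leq\mathcal N(D^\epsilon)+c$ for large $D$. Hence
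\[
\limsup_{D\to\infty}\frac{\mathcal N(D)}{\log\log D}\leq\frac{c}{\log(1/\epsilon)}
\]
for every $\epsilon\in(0,1)$.
\end{proof}

\subsection{The exceptional orbits}\label{subsec:except}

The relation between three isogeny points holds at only one embedding of the field that they generate, while the denominators of the $G$-functions must be paid for at every embedding. For this reason, Proposition~\ref{prop:sep} requires the \emph{smallest} of the three heights to exceed a power of the \emph{largest} of the three degrees. Our method therefore does not exclude an infinite sequence of points in which each degree is much larger than all the preceding heights.

\section{Isogeny points near a cusp}\label{sec:cusp}

From now on, $V$ is as in Theorem~\ref{thm:main}. Let $C\subset\A^2$ be the closure of a component of the preimage of $V$ under $(u,w)\mapsto(j_u,j_w)$. Let $G_0(u,w)=0$ be its irreducible equation. Every point of $V$ lifts to a point of $C$, whose degree is at most $36$ times as large and whose height is comparable.

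We call $s=(u,w)\in C$ an isogeny point if $(j_u,j_w)$ is one. For each such $s$, we fix a cyclic isogeny $E_u\to E_w$ of least degree $N$, and we write $A$ for its matrix. All our points will have height greater than an effective constant. So we may and do assume that they avoid any given finite subset of $C$, and that $h(u),h(w)\geq h(s)/c$.

Choose a zero $\mathfrak c$ of $u$ on the smooth projective model of $C$. After applying to $w$ one of the six substitutions which preserve $j_w$, we may assume that
\[
\alpha:=w(\mathfrak c)\notin\{1,\infty\}.
\]
Let $e$ and $e'$ be the orders of vanishing of $u$ and $w-\alpha$ at $\mathfrak c$. The branch $\mathfrak c$ has a Puiseux parametrisation $u=t^e$, $w=\mathsf w(t)$. Fix a number field $F$ over which all of this is defined. For each place $v$ of $F$, fix an $F$-embedding $\alg\subset\C_v$.

\subsection{A conjugate close to the cusp}

\begin{lem}\label{lem:close}
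There are an effective finite set $\Sigma$ of places of $F$ and an effective constant $c_0$ with the following property. If $s\in C$ is an isogeny point with $h(s)\geq c$, then there is $v\in\Sigma$ such that some $F$-conjugate of $s$ has the form
\begin{equation}\label{eq:close}
(t^e,\mathsf w(t)),\qquad t\in\C_v,\quad |t|\leq\exp(-h(s)/c_0).
\end{equation}
\end{lem}

\begin{proof}
Choose $g\in F(C)$ whose only pole is at $\mathfrak c$, say of order $k$. Then $h(g(s))\geq h(s)/c$. The functions $u^kg^e$ and $(w-\alpha)^kg^{e'}$ are units at $\mathfrak c$. So there is a finite set $\Sigma$ such that, for $v\notin\Sigma$, the inequality $|g|>1$ at a point of $C$ implies that
\[
|u|^k=|g|^{-e}\quad\text{and}\quad|w-\alpha|^k=|g|^{-e'}.
\]
We include in $\Sigma$ the infinite places and the places at which $2$, $1-\alpha$ or (if $\alpha\neq0$) $\alpha$ is not a unit.

Let $h_0$ be the contribution to $h(g(s))$ of the places outside $\Sigma$. We show that $h_0\leq h(g(s))/2$. At a place which contributes to $h_0$, we have $|j_u|=|u|^{-2}>1$. If $\alpha\neq0$, then also $|j_w|\leq1$, which is impossible for isogenous curves. So $h_0=0$ in this case.

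Suppose that $\alpha=0$. At a contributing place, $E_u$ and $E_w$ are Tate curves, with parameters satisfying $|q_w|=|q_u|^{e'/e}$. Up to sign, the isogeny is induced by $z\mapsto z^a$, where $q_u^a=q_w^b$ and $ab=N$. Thus $a=(Ne'/e)^{1/2}$ is the same at all contributing places.

Let $j'$ be the $j$-invariant of the quotient of $E_u$ by the unique subgroup of order $a$ of the kernel. At each contributing place this subgroup is $\mu_a$, so $|j'|=|j_u|^a$. Lemma~\ref{lem:isog}(2) now gives
\[
ah_0\leq c\,h(j')\leq c\,(h(s)+\log N).
\]
There are only finitely many isogeny points of each level on $C$, so $N$ is large when $h(s)$ is. Hence $h_0\leq h(g(s))/2$ again.

It follows that $\log|g(s')|\geq h(s)/c$ in $\C_v$ for some $v\in\Sigma$ and some $F$-conjugate $s'$ of $s$. As $\mathfrak c$ is the only pole of $g$, the point $s'$ has the form \eqref{eq:close}.
\end{proof}

We say that $s$ is \textbf{$v$-close} if $s$ itself has the form \eqref{eq:close}.

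\subsection{The three-point relation}

For a $v$-close isogeny point $s=(u,w)$ of large height, define
\[
\vartheta(s)=\bigl(Y_\alpha(w)^{-1}A\,Y_0(u)\bigr)_{21}\in\C_v .
\]

\begin{lem}\label{lem:lattice}
There are $\vartheta_1,\vartheta_2\in\C_v$, independent of $s$, such that
\[
\vartheta(s)=k_1\vartheta_1+k_2\vartheta_2\qquad\text{for some }k_1,k_2\in\Z\text{ with }|k_1|,|k_2|\leq cN.
\]
Unless $v$ is infinite and $\alpha\neq0$, one term suffices.
\end{lem}

\begin{proof}
Suppose first that $v$ is infinite. The column of periods of $E_u$ over the vanishing cycle $\delta$ is holomorphic at $u=0$. It is therefore $\varpi Y_0(u)\binom10$ for some constant $\varpi\neq0$. Fix a basis of cycles on $E_w$ for $w$ near $\alpha$, beginning with the vanishing cycle if $\alpha=0$. The period matrix is $Y_\alpha(w)w^{R_\alpha}\Omega$, where $\Omega$ is constant, and is upper triangular if $\alpha=0$.

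If the image of $\delta$ has coordinates $(k_1,k_2)$ in this basis, then
\[
\varpi A\,Y_0(u)\binom10=Y_\alpha(w)w^{R_\alpha}\Omega\binom{k_1}{k_2}.
\]
Hence $\varpi\vartheta(s)=\Omega_{21}k_1+\Omega_{22}k_2$. Comparing areas gives
\[
\frac{|k_1+k_2\tau_w|^2}{\im\tau_w}=\frac{N}{\im\tau_u}\leq cN,
\]
where $\tau_u$ and $\tau_w$ are the period ratios. This bounds $k_2$. It also bounds $k_1$ if $\alpha\neq0$, while if $\alpha=0$ we have $\Omega_{21}=0$.

Suppose now that $v$ is finite. Since $|j_u|>1$, we have $|j_w|>1$. So $E_\lambda$ has a Tate uniformisation, analytic in $\lambda$, on a small disc about each $\beta\in\{0,\alpha\}$. Pull $\omega$ and $\eta$ back to the torus, and take the coefficient of $dz/z$ in their Laurent expansions. This gives a non-zero column $p_\beta(\lambda)$ which is analytic on the disc and solves \eqref{eq:GM}; see \cite[\S3.2.2]{DOP25} or \cite[\S3.2]{Papas26}. Hence $p_\beta=Y_\beta\,p_\beta(\beta)$, and $p_0(0)$ is a non-zero multiple of $\binom10$.

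The isogeny is induced by $z\mapsto z^k$ for some $k\mid N$. So $Ap_0(u)=kp_\alpha(w)$, and $\vartheta(s)$ is $k$ times a constant.
\end{proof}

Three vectors in $\Z^2$ are linearly dependent, as are two elements of $\Z$. We obtain the following.

\begin{prop}\label{prop:rel}
Among any three $v$-close isogeny points of large height, there are points $s_1,\ldots,s_r$, with $1\leq r\leq3$ and levels $N_1,\ldots,N_r$, such that
\begin{equation}\label{eq:rel}
n_1\vartheta(s_1)+\cdots+n_r\vartheta(s_r)=0
\end{equation}
for some non-zero integers $n_i$. We have $|n_i|\leq cN_*^2$, where $N_*$ is the largest level of the three given points. If $r=3$, then $v$ is infinite and $\alpha\neq0$.
\end{prop}

\subsection{Correspondences}

A relation \eqref{eq:rel} could come from a symmetry of $C$. The next lemma controls all such symmetries at once.

\begin{lem}\label{lem:psi}
There is an effectively computable non-constant function $\psi\in\alg(C)$ with the following property. Let $W\subset C^2$ be an irreducible curve which dominates both factors. Suppose that, on $W$, the functions $u_1,w_1$ are related to $u_2,w_2$ in one order or the other. Then $\psi(u_1,w_1)=\psi(u_2,w_2)$ on $W$.
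\end{lem}

\begin{proof}
Let $\tau_u$ and $\tau_w$ be the multivalued period ratios on $C$, and write $\{\cdot,\cdot\}$ for the Schwarzian derivative. The Schwarzian of the inverse of the $j$-function is rational. So
\[
\mathcal Q=\bigl(\{\tau_u,u\}-\{\tau_w,u\}\bigr)\,du^2
\]
is a rational quadratic differential on $C$, and its definition is independent of the coordinate used. It is non-zero. Otherwise $\tau_w$ would be a M\"obius transform of $\tau_u$, contrary to Lemma~\ref{lem:mono}.

Let $z$ be a local coordinate with $dz^2=\mathcal Q$. It is unique up to $z\mapsto\pm z+b$. By the chain rule for the Schwarzian,
\[
\chi=\{\tau_u,z\}+\{\tau_w,z\}
\]
is an explicit rational function on $C$, and $\{\tau_u,z\}-\{\tau_w,z\}=1$.

If $\chi$ were constant, then $\tau_u$ would be a M\"obius transform of $z$ or of some $\exp(kz)$. The monodromy of $\tau_u$ would then preserve a set of one or two points, again contrary to Lemma~\ref{lem:mono}. So $\psi=\chi^2$ is not constant.

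On $W$, related functions have period ratios which are M\"obius transforms of each other. Hence the two pullbacks of $\mathcal Q$ agree up to sign, and so do the two pullbacks of $\chi$.
\end{proof}

\section{An auxiliary function}\label{sec:aux}

Fix $v\in\Sigma$ and $D\geq2$. In this section and the next two, $s_i=(u_i^0,w_i^0)$, for $1\leq i\leq r\leq3$, are $v$-close isogeny points of large height and of degree at most $D$ which satisfy \eqref{eq:rel}. Write $h_i=h(s_i)$, and let $A_i$ be the matrix attached to $s_i$. Put
\[
B_i=A_i/\sqrt{N_i}\in\SL(\alg),\qquad \nu_i=n_i\sqrt{N_i}.
\]
The field $F(\nu_1,\ldots,\nu_r)$ has degree at most $c$. The field $K$ generated over it by the $s_i$ and the $B_i$ has degree at most $cD^3$.

Let $y=(u_1,w_1,\ldots,u_r,w_r)$ be coordinates on $\A^{2r}$, and regard $s=(s_1,\ldots,s_r)$ as a point of this space. Let $X=(X_1,\ldots,X_r)$ denote a point of $\SL^r$, and let $\cH\subset\SL^r$ be the hypersurface
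\[
\nu_1(X_1)_{21}+\cdots+\nu_r(X_r)_{21}=0 .
\]
Let $\cR_n$ be the space of polynomial functions of degree at most $n$ on $\SL^r$. As a basis we take the monomials not divisible by any $(X_i)_{11}(X_i)_{22}$. Its dimension $\mu$ satisfies $n^{3r}/c\leq\mu\leq cn^{3r}$.

\begin{lem}\label{lem:H}
There are at most $cn^{3r-1}$ linear forms on $\cR_n$, with coefficients in $F(\nu_1,\ldots,\nu_r)$ and of height at most $cn(1+h(\nu_1,\ldots,\nu_r))$, whose common zeros vanish on $\cH$.
\end{lem}

\begin{proof}
The subset of $\cH$ on which every $(X_i)_{11}$ is non-zero is dense. On it, eliminate each $(X_i)_{22}$ using $\det X_i=1$, and eliminate $(X_1)_{21}$ using the equation of $\cH$. After multiplication by $\prod_i(X_i)_{11}^n$, an element of $\cR_n$ becomes a polynomial of degree at most $cn$ in $3r-1$ variables. Take its coefficients.
\end{proof}

\subsection{Parallel transport}

Let $B(y)$ be the solution near $s$ of
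\begin{equation}\label{eq:leaf}
dX_i=\Gamma(w_i)X_i\,dw_i-X_i\Gamma(u_i)\,du_i
\end{equation}
which takes the value $B=(B_1,\ldots,B_r)$ at $s$. We have two expressions for it. The first,
\begin{equation}\label{eq:Balg}
B_i(y)=Y_{w_i^0}(w_i)\,B_i\,Y_{u_i^0}(u_i)^{-1},
\end{equation}
shows that its Taylor coefficients at $s$ lie in $K$. The second holds in $\C_v$ and is $B_i(y)=Y_\alpha(w_i)X_i^*(y)Y_0(u_i)^{-1}$, where
\[
X_i^*(y)=(w_i/w_i^0)^{R_\alpha}\,Y_\alpha(w_i^0)^{-1}B_iY_0(u_i^0)\,(u_i/u_i^0)^{-R_0}.
\]

Fix a small $\rho>0$, depending only on $V$, and let $U\subset\C_v^{2r}$ be the polydisc
\[
|u_i-u_i^0|\leq\rho|u_i^0|,\qquad|w_i-w_i^0|\leq\rho|w_i^0-\alpha|.
\]
On $U$, the function $X^*$ is analytic and its entries are at most $c\|B\|$, where $\|B\|$ is the largest absolute value of an entry of $B$. Multiplication by upper unipotent matrices does not change the lower left entry of a matrix. So \eqref{eq:rel} gives
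\begin{equation}\label{eq:inH}
X^*(y)\in\cH\qquad(y\in U).
\end{equation}

For $P\in\Z[y]\otimes\cR_n$, define $\widetilde P\in F[[u_i,w_i-\alpha]]\otimes\cR_n$ by
\[
\widetilde P(y,X)=P\Bigl(y,\bigl(Y_\alpha(w_i)X_iY_0(u_i)^{-1}\bigr)_i\Bigr).
\]
Then, on $U$,
\begin{equation}\label{eq:f}
f(y):=P(y,B(y))=\widetilde P(y,X^*(y)).
\end{equation}

\subsection{A Wronskian}

Put $g_0=\prod_i2u_i(1-u_i)w_i(1-w_i)$. A polynomial vector field $\partial$ on $\A^{2r}$ which is divisible by $g_0$ lifts, by \eqref{eq:leaf}, to a derivation of the ring of polynomials in $y$ and $X$. This derivation does not increase the degree in $X$, and
\[
(\partial P)(y,B(y))=\partial f(y).
\]

Let $W\subset C^r$ be an irreducible subvariety on which no coordinate is constant. The \textbf{graph} of $W$ has as its vertices the classes of related functions among the $u_i$ and $w_i$. For each $i$, it has an edge joining the classes of $u_i$ and $w_i$. It has no loops, because $V$ is not a modular curve.

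\begin{lem}\label{lem:wron}
Suppose that $s$ is a smooth point of $W$ and that the graph of $W$ has no cycles. Let $\partial_1,\ldots,\partial_k$ be polynomial vector fields, divisible by $g_0$, which are tangent to $W$ and span its tangent space at $s$. Suppose that $P$ does not vanish identically on $W\times\SL^r$.

Then there are $p\leq\mu$ iterated derivatives $P_1,\ldots,P_p$ of $P$, each of order less than $\mu$, and a $p\times p$ minor $\Delta(y)$ of the $p\times\mu$ matrix of their coefficients, such that:
\begin{enumerate}
\item $\Delta$ does not vanish identically on $W$;
\item in the completed local ring of $W$ at $s$, the element $\Delta$ lies in the ideal generated by the $P_l(y,B(y))$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions are algebraic, so we may work over $\C$. Near $s$ on $W$, write
\[
P\Bigl(y,\bigl(Y_{w_i^0}(w_i)X_iY_{u_i^0}(u_i)^{-1}\bigr)_i\Bigr)=\sum_{a=1}^pf_a(y)\varphi_a(X).
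\]
Here we take the holomorphic germs $f_a$ to be linearly independent over $\C$, and likewise the functions $\varphi_a\in\cR_n$. Let $M\neq0$ be the span of the $\varphi_a$. It is the span of the left hand side as $y$ varies, and analytic continuation in $y$ does not enlarge this span. As $P$ is single-valued, $M$ is stable under monodromy, which acts by $X_i\mapsto\gamma_{w_i}X_i\gamma_{u_i}^{-1}$. It is then stable under the Zariski closure of the monodromy group.

This closure acts transitively on $\SL^r$. Indeed, by Lemma~\ref{lem:mono}, we may choose an element of $\SL$ freely at each vertex of the graph. Working outwards from a root of each tree, we can give each $X_i$ in turn any value. Hence not every element of $M$ vanishes at $B$. Changing basis, we may assume that $\varphi_1(B)=1$ and $\varphi_a(B)=0$ for $a>1$. Then $f_1=f$, by \eqref{eq:Balg}.

Since the $f_a$ are linearly independent, the iterated derivatives of the row $(f_1,\ldots,f_p)$ have rank $p$ over the field of meromorphic germs. The span of the derivatives of order at most $l$ increases strictly with $l$ until it stabilises. So some $p$ derivatives of order less than $p$ form a matrix $\mathsf M$ with $\det\mathsf M\neq0$. Let $P_1,\ldots,P_p$ be the corresponding derivatives of $P$.

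The matrix of their coefficients is the product of $\mathsf M$ and a holomorphic $p\times\mu$ matrix of rank $p$. So some $p\times p$ minor $\Delta$ is non-zero, and $\Delta$ is a multiple of $\det\mathsf M$. Finally, the first column of $\mathsf M$ consists of the $P_l(y,B(y))$.
\end{proof}

\section{Points of very different heights}\label{sec:sep}

\begin{prop}\label{prop:sep}
There is an effective constant $c_*$ such that, with $\Theta=c_*D^{372}$, we cannot have
\begin{equation}\label{eq:sep}
h_1\geq\Theta\quad\text{and}\quad h_{i+1}\geq\Theta h_i\quad(1\leq i<r).
\end{equation}
\end{prop}

Suppose that \eqref{eq:sep} holds. Put
\[
Q=\lceil c_1D^3\rceil,\qquad n=\lceil c_2Q^3\rceil,\qquad m_i=\lfloor L/h_i\rfloor .
\]
The constants $c_1$, $c_2$ and $c_*$ will be taken sufficiently large, in that order, and the constants written $c$ do not depend on them. The parameter $L$ tends to infinity with everything else fixed. The notations $O(1)$ and $o(L)$ refer to this limit. In particular, the heights of the $B_i$ and the $\nu_i$ are $O(1)$.

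\begin{claim}\label{cl:P}
There is a non-zero $P\in\Z[u_1,\ldots,u_r]\otimes\cR_n$, of degree at most $m_i$ in $u_i$, with
\[
h(P)\leq cnQL/h_1+o(L)
\]
and with the following property. Substitute $u_i=t_i^e$ and $w_i=\mathsf w(t_i)$ in $\widetilde P$. Then the coefficient of $t_1^{k_1}\cdots t_r^{k_r}$ vanishes on $\cH$ whenever $k_i<Qm_i$ for all $i$.
\end{claim}

\begin{proof}
There are at least $n^{3r}m_1\cdots m_r/c$ unknown coefficients. By Lemma~\ref{lem:H}, it suffices to impose $cn^{3r-1}Q^rm_1\cdots m_r$ linear equations, with coefficients in a field of degree at most $c$.

By \eqref{eq:G} and Eisenstein's theorem, the series $Y_0(t^e)^{-1}$ and $Y_\alpha(\mathsf w(t))$ satisfy $h_T\leq cT$. The equations involve products of at most $2n$ of their entries, taken to order at most $Qm_1$. So they have height at most $cnQm_1+o(L)$. Lemma~\ref{lem:siegel} applies if $c_2$ is large.
\end{proof}

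By \eqref{eq:sep}, we have $h(P)\leq L$ for large $L$. We may assume that $\partial G_0/\partial w$ does not vanish at any $s_i$. So $u_1,\ldots,u_r$ are local coordinates on $C^r$ at $s$. Let $f_k\in K$ be the Taylor coefficients at $s$, in these coordinates, of the restriction to $C^r$ of the function $f$ in \eqref{eq:f}.

\begin{claim}\label{cl:van}
If $k_i\leq m_i/n$ for all $i$, then $f_k=0$.
\end{claim}

\begin{proof}
We first bound the height of $f_k$. Expand $w_i-w_i^0$ in powers of $u_i-u_i^0$. By the local Eisenstein theorem \cite[\S11.4]{BG06}, its $l$th coefficient is at most $a_{v'}^l$ at each place $v'$, for some $a_{v'}\geq1$ such that the normalised sum of the $\log a_{v'}$ is at most $ch_i$. Combining this with \eqref{eq:G} and \eqref{eq:Balg}, we find that the expansion of $B_i(y)$ in $u_i-u_i^0$ satisfies $h_T\leq cTh_i+O(1)$. As $P$ has degree at most $n$ in $X$,
\begin{equation}\label{eq:hfk}
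h(f_k)\leq h(P)+\sum_i\Bigl(cm_ih_i+cn\frac{m_i}{n}h_i\Bigr)+o(L)\leq cL .
\end{equation}

Next we bound $f_k$ in $\C_v$. Write $s_i=((t_i^0)^e,\mathsf w(t_i^0))$. Over the disc $|u_i-u_i^0|\leq|u_i^0|/c$, the branch of $C$ through $s_i$ is given by $t_i=t_i^0(u_i/u_i^0)^{1/e}$. For suitable $c$, the product of these branches lies in $U$, and $|t_i|\leq2|t_i^0|$ on it.

Fix a point $y$ of this product. The power series
\[
t\mapsto\widetilde P\bigl((t_i^e,\mathsf w(t_i))_i,X^*(y)\bigr)
\]
is bounded by $\exp(L+o(L))$ on a polydisc of fixed radius. By \eqref{eq:inH} and Claim~\ref{cl:P}, each of its monomials is divisible by some $t_i^{Qm_i}$. Hence, by \eqref{eq:close},
\[
|f(y)|\leq\exp(L+o(L))\max_i\bigl(c|t_i^0|\bigr)^{Qm_i}\leq\exp\Bigl(L-\frac{QL}{2c_0}+o(L)\Bigr).
\]
We have $|u_i^0|\geq\exp(-Dh_i)$ and $n\geq D$. So Cauchy's inequality gives
\[
\log|f_k|\leq cL-\frac{QL}{2c_0}.
\]
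If $f_k\neq0$, then \eqref{eq:hfk} and Liouville's inequality give $\log|f_k|\geq-cD^3L$. These two bounds are incompatible if $c_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
The graph of $C^r$ consists of $r$ disjoint edges. We apply Lemma~\ref{lem:wron} to $W=C^r$ and the vector fields
\[
\partial_i=g_0\Bigl(\frac{\partial G_0}{\partial w}(u_i,w_i)\frac{\partial}{\partial u_i}-\frac{\partial G_0}{\partial u}(u_i,w_i)\frac{\partial}{\partial w_i}\Bigr).
\]
The resulting polynomial $\Delta$ has degree at most $\mu m_i+O(1)$ in $u_i$ and degree $O(1)$ in $w_i$. Its height is at most $\mu h(P)+o(L)$. By Claim~\ref{cl:van} and Lemma~\ref{lem:wron}(2), the Taylor coefficients of $\Delta|_{C^r}$ at $s$ vanish whenever $k_i\leq m_i/(2n)$ for all $i$.

Eliminate $w_1,\ldots,w_r$ from $\Delta$ by taking successive resultants with the $G_0(u_i,w_i)$. Since $C^r$ is irreducible, we obtain a non-zero $\Delta^*\in F[u_1,\ldots,u_r]$. It is a multiple of $\Delta$ on $C^r$, so it has the same vanishing property at $(u_1^0,\ldots,u_r^0)$. Its degree in $u_i$ is at most $d_i=c\mu m_i$, where we take $c$ to be an integer, and
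\[
h(\Delta^*)+4rd_1\leq c\mu nQL/h_1+o(L).
\]
Every non-zero Taylor coefficient of $\Delta^*$ at this point therefore has $\sum k_i/d_i\geq1/(cn\mu)$.

Take $\sigma=(c_3n\mu)^{-4}$, with $c_3$ so large that $6\sigma^{1/4}$ is less than this last bound. We have $d_ih(u_i^0)\geq\mu L/c$ and $d_{i+1}/d_i\leq2/\Theta$. So the hypotheses of Lemma~\ref{lem:roth} hold as soon as $\Theta\geq cnQ/\sigma$. Now $nQ/\sigma$ is at most a constant times $D^{9+3+4(9+81)}=D^{372}$. For large $c_*$, Lemma~\ref{lem:roth} thus gives a contradiction.
\end{proof}

\section{Points of comparable height}\label{sec:comp}

We keep the value of $\Theta$ from Proposition~\ref{prop:sep}.

\begin{prop}\label{prop:comp}
Suppose that $s_1,\ldots,s_r$ are obtained by Proposition~\ref{prop:rel} from three points of degree at most $D$ whose heights lie in $[H,\Theta H]$. Suppose also that the values $\psi(s_i)$ are pairwise distinct. Then $H\leq cD^{\kappa_0}$, where $\kappa_0$ is an absolute effective constant.
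\end{prop}

We may assume that $H\geq\max\{D,3\}$. Call a quantity \textbf{small} if it is at most $c(D\log H)^k$ for some absolute effective $k$. It is enough to show that $H$ is small. So, at each of the finitely many steps below, we may assume that $H$ exceeds any given small quantity.

By Lemma~\ref{lem:isog}(1) and Proposition~\ref{prop:rel}, the heights $h(\nu_i)$ are small. By Lemma~\ref{lem:hA},
\begin{equation}\label{eq:hB}
h(s),\ h(B)\leq c\Theta H .
\end{equation}

Let $W_0$ be the union of the conjugates of $C^r$ over $\Q$. Call a $\Q$-irreducible variety $W\subset W_0$ \textbf{admissible} if $s\in W$ and both $\deg W$ and $h(W)$ are small. Thus $W_0$ is admissible. We will show that, unless $H$ is small, every admissible $W$ contains an admissible variety of lower dimension. As $\dim W_0\leq3$, this can happen at most three times, and the proposition will follow.

Fix an admissible $W$, and write $k=\dim W$ and $\delta=\deg W$.

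\begin{claim}\label{cl:const}
We may assume that no coordinate is constant on a geometric component of $W$. In particular, $k\geq1$.
\end{claim}

\begin{proof}
Otherwise, by Lemma~\ref{lem:bezout}(2), some $u_i^0$ or $w_i^0$ is a root of an integer polynomial of small degree and small height. Then $H$ is small.
\end{proof}

Choose linear forms $z_1,\ldots,z_k$ in $y$ which have no common zero on the part of the projective closure of $W$ at infinity. This amounts to the non-vanishing of a Chow form, so we may take their coefficients to be integers of absolute value at most $c\delta$. Complete them to a coordinate system $z_1,\ldots,z_{2r}$ using some of the original coordinates.

For $l>k$, the image of $W$ under $(z_1,\ldots,z_k,z_l)$ is a hypersurface, with an irreducible integral equation $G_l=0$. The total degree $\delta_l\leq\delta$ of $G_l$ is attained by the monomial $z_l^{\delta_l}$. By Lemma~\ref{lem:bezout}(2), $h(G_l)$ is small. The polynomial
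\[
J=\prod_{l>k}\frac{\partial G_l}{\partial z_l}
\]
does not vanish identically on $W$.

If $J(s)=0$, then Lemma~\ref{lem:bezout}(1) gives the required smaller variety. So assume that $J(s)\neq0$. Then $W$ is smooth at $s$, is defined near $s$ by the $G_l$, and has $z_1,\ldots,z_k$ as local coordinates there. Let $W^\circ$ be the geometric component of $W$ through $s$. We may assume that no $s_i$ lies on a conjugate of $C$ other than $C$ itself, so $W^\circ\subset C^r$.

\begin{claim}\label{cl:forest}
We may assume that the graph of $W^\circ$ has no cycles.
\end{claim}

\begin{proof}
A cycle of length $2$ would give $\psi(s_a)=\psi(s_b)$ for some $a\neq b$, by Lemma~\ref{lem:psi}. This is excluded by hypothesis.

Suppose that there is a cycle of length $3$. Then $r=3$, so $v$ is infinite and $\alpha\neq0$. The graph is not bipartite, so some $u_a$ is related to some $w_b$, say by $\Phi_N$. The image of $W^\circ$ under $(u_a,w_b)$ is a curve of degree at most $\delta$ which dominates the modular curve of level $N$. Hence $N\leq6\delta$.

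Now $E_{u_a^0}$ is $N$-isogenous to $E_{w_b^0}$, whose $j$-invariant is bounded. So $\log|j_{u_a^0}|\leq cN$. By \eqref{eq:close}, $H$ is small.
\end{proof}

Put
\[
Q=\lceil c_4D^3\Theta\rceil,\qquad n=\lceil c_5\delta^6Q^3\rceil,\qquad m=\mu\delta,\qquad T=Qm,
\]
where $c_4$ and $c_5$ are sufficiently large. All of these numbers are small, and $n\leq\mu\leq m$. Write $\widetilde P_{<T}$ for the sum of the terms of $\widetilde P$ of total degree less than $T$ in the $u_i$ and $w_i-\alpha$.

\begin{claim}\label{cl:P2}
There is a non-zero $P\in\Z[z_1,\ldots,z_k]\otimes\cR_n$, of degree at most $m$ in $z$ and of small height, such that $\widetilde P_{<T}$ is congruent modulo the $G_l$ to a polynomial in $z$ whose coefficients vanish on $\cH$.
\end{claim}

\begin{proof}
Write $\widetilde P_{<T}$ in the coordinates $z$ and divide by each $G_l$ with respect to $z_l$. This does not increase the total degree. So the remainder involves at most $\delta^6T^k$ monomials in $z$.

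By Lemma~\ref{lem:H}, it suffices to impose $cn^{3r-1}\delta^6Q^km^k$ linear equations, over a field of degree at most $c$, on at least $n^{3r}m^k/c$ unknowns. These equations have small height, by \eqref{eq:G} and because $n$, $T$, the $h(\nu_i)$ and the $h(G_l)$ are small. Apply Lemma~\ref{lem:siegel}.
\end{proof}

For $1\leq a\leq k$, define
\[
\partial_a=g_0J\Bigl(\frac{\partial}{\partial z_a}-\sum_{l>k}\frac{\partial G_l/\partial z_a}{\partial G_l/\partial z_l}\,\frac{\partial}{\partial z_l}\Bigr).
\]
These are polynomial vector fields over $\Q$, of degree at most $c\delta$ and of small height. They annihilate every $G_l$, and they span the tangent space of $W^\circ$ at $s$.

\begin{claim}\label{cl:van2}
If $\partial$ is a product of fewer than $\mu$ of the $\partial_a$, then $(\partial P)(s,B)=0$.
\end{claim}

\begin{proof}
Let $\xi=(\partial P)(s,B)\in K$. The polynomial $\partial P$ has small height. Its degree is at most $m+c\mu\delta\leq cm$ in $y$ and at most $n\leq m$ in $X$. By \eqref{eq:hB}, we have $h(\xi)\leq cm\Theta H$. So if $\xi\neq0$, then
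\begin{equation}\label{eq:lower}
\log|\xi|\geq-cD^3m\Theta H .
\end{equation}

On the polydisc $U$, put $f^*(y)=(\widetilde P-\widetilde P_{<T})(y,X^*(y))$. By \eqref{eq:inH}, \eqref{eq:f} and Claim~\ref{cl:P2}, the difference $f-f^*$ lies in the ideal generated by the $G_l$. The $\partial_a$ preserve this ideal, so $\xi=(\partial f^*)(s)$.

On $U$, we have $|u_i|,|w_i-\alpha|\leq c\exp(-H/c_0)$ by \eqref{eq:close}. Also $\log\|B\|\leq cD^3\Theta H$ by \eqref{eq:hB}. Since $f^*$ involves only terms of order at least $T$, it follows that
\[
\log|f^*(y)|\leq cnD^3\Theta H-\frac{TH}{2c_0}\qquad(y\in U).
\]
The radii of $U$ are at least $\exp(-cD\Theta H)$. The operator $\partial$ has order less than $\mu$, and the logarithms of the absolute values of its coefficients at $s$ are bounded above by a small quantity. So Cauchy's inequality gives
\[
\log|\xi|\leq cD^3m\Theta H-\frac{QmH}{2c_0}.
\]
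Here and in \eqref{eq:lower}, $c$ does not depend on $c_4$. For large $c_4$, the two bounds are incompatible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The functions $z_1,\ldots,z_k$ are algebraically independent on $W^\circ$. So $P$ does not vanish identically on $W^\circ\times\SL^r$. By Claims~\ref{cl:const} and~\ref{cl:forest}, Lemma~\ref{lem:wron} applies to $W^\circ$. It gives a polynomial $\Delta\in\Q[y]$, of small degree and small height, which does not vanish identically on $W$. By Claim~\ref{cl:van2}, we have $\Delta(s)=0$.

By Lemma~\ref{lem:bezout}(1), a component of $W\cap\{\Delta=0\}$ through $s$ is admissible, and it has lower dimension than $W$. This completes the induction. So $H\leq c(D\log H)^k$ for some absolute $k$, and hence $H\leq cD^{2k}$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:pf}

Let $\kappa_1=\max\{372,\kappa_0\}$. For $v\in\Sigma$ and $D\geq2$, let $S_v(D)$ be the set of $v$-close isogeny points $s\in C$ such that
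\[
[\Q(s):\Q]\leq D\quad\text{and}\quad h(s)>c_6D^{\kappa_1},
\]
where $c_6$ is a sufficiently large effective constant.

\begin{claim}\label{cl:four}
The function $\psi$ takes at most four values on $S_v(D)$.
\end{claim}

\begin{proof}
Suppose that $\psi$ takes distinct values at five points of $S_v(D)$, with heights $H_1\leq\cdots\leq H_5$.

Suppose first that $H_3\geq\Theta H_1$ and $H_5\geq\Theta H_3$. Apply Proposition~\ref{prop:rel} to the first, third and fifth points. The points which occur in the resulting relation satisfy \eqref{eq:sep}, contrary to Proposition~\ref{prop:sep}.

Otherwise, either the first three points or the last three points have heights in an interval $[H,\Theta H]$ with $H>c_6D^{\kappa_1}$. Applying Proposition~\ref{prop:rel} to these three points contradicts Proposition~\ref{prop:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:four}, each set $S_v(D)$ has at most $4\deg\psi$ elements.

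Let $x\in V$ be an isogeny point of degree at most $D$. Lift it to a point $s\in C$, which has degree at most $36D$. If $h(x)>cD^{\kappa_1}$, for a suitable $c$, then Lemma~\ref{lem:close} shows that a conjugate of $s$ lies in $S_v(36D)$ for some $v\in\Sigma$. So all such $x$ lie in at most
\[
4\,\#\Sigma\,\deg\psi
\]
Galois orbits. This number is effective and does not depend on $D$.

Every other isogeny point $x\in V$ of degree at most $D$ has $h(x)\leq cD^{\kappa_1}$, and hence $N(x)\leq cD^{3\kappa_1+3}$ by Lemma~\ref{lem:isog}(1). The theorem follows, with $\kappa=3\kappa_1+3$.
\end{proof}

\end{document}
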